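\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Om}{\varOmega}
\newcommand{\Oomega}{(\varOmega,\alpha)}
\newcommand{\gammahat}{\widehat{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\BMO}{\mathrm{BMO}}

\begin{document}

\title[Phases of eigenfunctions]{Phases of eigenfunctions, mean oscillation and the Bombieri/Taylor conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every uniquely ergodic action of $\RR^d$ we determine when the moduli of Wiener/Wintner averages over cubes converge uniformly. Continuity of the eigenfunction is replaced by a strictly weaker condition on the mean oscillation of its phase. The criterion is quantitative: to first order, the largest asymptotic loss of intensity is the square of a BMO distance. If all van Hove sequences are admitted, convergence of the moduli forces continuity.

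This gives a necessary and sufficient condition for the uniform Bombieri/Taylor formula, and a cohomological obstruction to it.

We also construct a linearly repetitive Delone set with pure point diffraction and no non-constant continuous eigenfunction, which answers a question of Lenz. No superlinear bound on repetitivity implies the Bombieri/Taylor formula.
\end{abstract}

\maketitle

\section{Introduction}

A diffraction experiment records the modulus of a wave and loses its phase. The convergence problem relevant to Bragg peaks therefore concerns the moduli of certain ergodic averages. This paper solves the uniform version of that problem for uniquely ergodic systems. We first describe the results informally.

\smallskip

Let $\Oomega$ be a uniquely ergodic system over a locally compact, $\sigma$-compact Abelian group $G$. For a character $\xi$, a continuous function $f$ and a van Hove sequence $(B_n)$ consider
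$$ (*)\qquad A^\xi_{B_n}f(\omega)=\frac1{|B_n|}\int_{B_n}\overline{(\xi,t)}\,f(\alpha_{-t}\omega)\,dt. $$
Extending work of Robinson \cite{Rob}, Lenz \cite[Theorem 1]{L} proved that these averages converge uniformly exactly when the projection of $f$ to the eigenspace of $\xi$ is zero or a continuous eigenfunction. There are related theorems for cocycles and semigroups \cite{Wal,Sch}, for polynomial weights \cite{Fan} and for nilsequences \cite{GL}.

The main application is to the diffraction measure $\gammahat$ of a point set $\varLambda\subset\RR^d$. The Bombieri/Taylor conjecture \cite{BT,Hof}, in the form studied in \cite{L}, is the formula
$$ (**)\qquad \gammahat(\{\xi\})=\lim_{R\to\infty}\Big|\frac1{R^d}\sum_{x\in\varLambda\cap C_R}e^{-i\xi x}\Big|^2, $$
with $C_R$ the centered cube of side length $R$. By \cite{L} it holds almost surely in ergodic systems. In uniquely ergodic systems it holds uniformly if the eigenfunction is continuous. It also holds uniformly in linearly repetitive systems, whose eigenfunctions can be discontinuous \cite{BDM}. The general uniquely ergodic case was left open there.

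Later work described the points at which the amplitudes converge and give the correct intensities, by Besicovitch almost periodicity \cite{LSS} and as Wiener/Wintner points \cite{LS1}. The upper limit in $(**)$ never exceeds the left hand side, see \cite{LS2}, and equality can fail in a uniquely ergodic system \cite{LSS}. The recent review \cite{Str} lists two general sufficient conditions at a Bragg peak, namely continuity and the almost sure result. To our knowledge no necessary and sufficient condition for uniform validity of $(**)$ was known.

\smallskip

Our main result, Theorem \ref{main} in Section \ref{Cubes}, gives such a condition. Try a continuous function $u:\Om\to\TT$ as an eigenfunction, and record its phase error $\rho$ along orbits:
$$u(\alpha_{-t}\omega)=e^{i\xi t+i\rho_t(\omega)}u(\omega).$$
Let $\beta(\xi)$ be the infimum over $u$ of the largest BMO norm of the functions $t\mapsto\rho_t(\omega)$. Let $\Delta(\xi)\in[0,1]$ be the fraction of the intensity that is lost, in the worst case, by averages over large cubes. We prove
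$$ \Delta(\xi)\;\le\;\beta(\xi)^2\;\le\;\Delta(\xi)+K_d\,\frac{\Delta(\xi)^2}{(1-\Delta(\xi))^{8}}. $$
Thus \emph{the moduli converge uniformly if and only if the infimum is zero}. The theorem of Lenz deals with the case in which it is zero and is attained. In a minimal system the condition says that the eigenfunction has the form $ue^{ih}$, with $u$ continuous and $h$ of vanishing mean oscillation. The inequality also shows that the loss is total unless $\xi$ is the winding vector of a class in $\check H^1(\Om,\ZZ)$.

In Section \ref{vanHove} we return to arbitrary $G$ and strengthen \cite[Theorem 1]{L} in its own setting: continuity already follows from uniform convergence of the moduli along all van Hove sequences. Section \ref{Frequency} treats uniformity in $\xi$, and Section \ref{Conjecture} contains the consequences for diffraction.

Section \ref{Repetitive} concerns repetitive sets. At the end of \cite{L} it is asked whether the eigenfunctions belonging to the Bragg peaks of a linearly repetitive set are always continuous. We give an example with pure point diffraction in which only the constant one is. We also show that $(**)$ can fail at every non-zero Bragg peak as soon as the repetitivity function is allowed to grow faster than linearly.

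\smallskip

Several ideas come from harmonic analysis. Sarason \cite{Sar} related vanishing mean oscillation of a unimodular function to the modulus of its averages. Lifting of unimodular functions with small BMO norm is due to Coifman/Meyer \cite{CM} and Brezis/Nirenberg \cite{BN}. We need a large scale lifting lemma without a smallness assumption, and prove it below. BMO along orbits goes back to Coifman/Weiss \cite{CW} and was used for ergodic sums by Kozma/Lev \cite{KL}.

\section{Dynamical systems and averages}\label{Generalities}

Throughout, $G$ is a locally compact, $\sigma$-compact Abelian group with Haar measure $|\cdot|$. It acts continuously by $\alpha$ on a compact Hausdorff space $\Om$, and there is exactly one invariant probability measure $m$. The unit circle in $\CC$ is $\TT$. A \emph{van Hove sequence} is a sequence of non-empty, open, relatively compact sets $B_n$ with $|\partial^VB_n|/|B_n|\to0$ for all compact $V$, where
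$$\partial^VB=\big((V+B)\setminus B\big)\cup\big((-V+(G\setminus B))\cap B\big).$$
We do not ask the sets to increase. This makes no difference to the results, see the remark after Theorem \ref{general}.

For $\xi\in\widehat G$ put
$$T_tf=f\circ\alpha_{-t},\quad U^\xi_t=\overline{(\xi,t)}\,T_t,\quad M_Bf=\frac1{|B|}\int_BT_tf\,dt,\quad A^\xi_Bf=\frac1{|B|}\int_BU^\xi_tf\,dt.$$
Let $P_\xi$ be the orthogonal projection of $L^2(\Om,m)$ onto the functions fixed by all $U_t^\xi$. We drop $\xi$ from the notation when it is fixed. The character $\xi$ is an \emph{eigenvalue} if $P\ne0$. By ergodicity the range of $P$ is then spanned by one function $\phi$ with $|\phi|=1$. The eigenvalue is \emph{continuous} if some $u\in C(\Om,\TT)$ satisfies $U_tu=u$ everywhere for all $t$.

The operators $A_B$ and $U_t$ commute with one another, $A_{t+B}=U_tA_B$ and $PA_B=P$. For $f\in C(\Om)$ and a van Hove sequence $(B_n)$ we have the following standard facts, see \cite[Section 2]{L}.
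\begin{itemize}
\item[(F1)] $M_{B_n}f\to\int f\,dm$ uniformly.
\item[(F2)] $A_{B_n}f\to Pf$ in $L^2(\Om,m)$.
\item[(F3)] For fixed $t$ and $B$, both $A_{B_n}(U_tf-f)$ and $A_{B_n}(A_Bf-f)$ tend to zero uniformly in $\omega$ and $\xi$.
\end{itemize}

Part (b) of the next lemma is essentially \cite[Lemma 5]{L}, which goes back to \cite{Rob}.

\begin{lemma}\label{variance}
Let $f\in C(\Om)$ and let $(B_n)$ be a van Hove sequence.

(a) For $g=A_Bf$ with $B$ fixed we have, uniformly on $\Om$,
$$\frac1{|B_n|}\int_{B_n}|U_tg-A_{B_n}f|^2\,dt=\|g\|_2^2-|A_{B_n}f|^2+o(1).$$

(b) $\|A_{B_n}f\|_\infty\to\|Pf\|_2$. If $|A_{B_n}f|$ converges uniformly, its limit is the constant $\|Pf\|_2$.

(c) Suppose $|A_{B_n}f|$ converges uniformly. If $B_n'\subset B_n$ is a van Hove sequence with $|B_n'|\ge\lambda|B_n|$ for some $\lambda>0$, then $\|A_{B_n'}f-A_{B_n}f\|_\infty\to0$.
\end{lemma}

\begin{proof}
(a) The left hand side is $M_{B_n}|g|^2-2\operatorname{Re}(\overline{A_{B_n}f}\,A_{B_n}g)+|A_{B_n}f|^2$. Apply (F1) and (F3).

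(b) By (a), $\limsup_n\|A_{B_n}f\|_\infty\le\|A_Bf\|_2$, and by (F2) the right hand side can be made arbitrarily close to $\|Pf\|_2$. Conversely, $\|A_{B_n}f\|_\infty\ge\|PA_{B_n}f\|_2=\|Pf\|_2$. A uniform limit of $|A_{B_n}f|$ is continuous, and invariant by (F3). It is therefore constant by (F1).

(c) With $g=A_Bf$, the Cauchy/Schwarz inequality together with (a) and (b) gives
$$\lambda\,|A_{B_n'}g-A_{B_n}f|^2\le\|g\|_2^2-\|Pf\|_2^2+o(1).$$
By (F3) we may replace $A_{B_n'}g$ by $A_{B_n'}f$. Now use (F2) as in (b).
\end{proof}

\section{A uniform Wiener/Wintner theorem for moduli}\label{Cubes}

In this section $G=\RR^d$ and $(\xi,t)=e^{i\xi t}$. Cubes are parallel to the axes, and $\ell(Q)$ is the side length of $Q$. We write $C_R=(-R/2,R/2)^d$, $A_R=A_{C_R}$ and $M_R=M_{C_R}$. The letter $K$ stands for constants that depend only on $d$.

\begin{definition}
The \emph{defect} of an eigenvalue $\xi$ is the number $\Delta(\xi)\in[0,1]$ with
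\begin{equation}\label{defect}
\liminf_{R\to\infty}\;\min_{\omega\in\Om}|A_Rf(\omega)|^2=(1-\Delta(\xi))\,\|Pf\|_2^2\qquad\text{for all }f\in C(\Om).
\end{equation}
\end{definition}

Such a number exists. Indeed, fix $f_0\in C(\Om)$ with $Pf_0\neq0$. Any $f$ satisfies $Pf=aPf_0$ for some $a\in\CC$, and then $\|A_Rf-aA_Rf_0\|_\infty\to0$ by Lemma \ref{variance}(b).

For a function $\psi$ on $\RR^d$ let $\psi_Q$ be its mean over the cube $Q$, and put
$$\osc_Q(\psi)=\big((|\psi-\psi_Q|^2)_Q\big)^{1/2},\qquad\|\psi\|_*=\sup_Q\osc_Q(\psi).$$
Let $u\in C(\Om,\TT)$. By homotopy lifting there is a unique continuous real function $(t,\omega)\mapsto\rho^u_t(\omega)$ with $\rho^u_0=0$ and $U_tu=e^{i\rho^u_t}u$. Uniqueness gives
\begin{equation}\label{cocycle}
\rho^u_{t+s}=\rho^u_t+T_t\rho^u_s,\qquad \rho_t^{ue^{ik}}=\rho^u_t+T_tk-k\quad\text{for }k\in C(\Om,\RR).
\end{equation}

\begin{definition}
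For $\xi\in\RR^d$ and $u\in C(\Om,\TT)$ put
$$[u]_\xi=\sup_{\omega\in\Om}\|t\mapsto\rho_t^u(\omega)\|_*,\qquad\beta(\xi)=\inf_{u\in C(\Om,\TT)}[u]_\xi\in[0,\infty].$$
For real $h\in L^2(\Om,m)$ let $\|h\|_{\BMO}$ be the essential supremum over $\omega$ of $\|t\mapsto h(\alpha_{-t}\omega)\|_*$. The space $\VMO(\Om)$ consists of those $h$ for which $\inf\{\|h-k\|_{\BMO}:k\in C(\Om,\RR)\}=0$.
\end{definition}

\begin{theorem}\label{main}
Let $\Oomega$ be a uniquely ergodic system over $\RR^d$. Let $\xi\in\RR^d$ and $f\in C(\Om)$ satisfy $Pf\neq0$.

(a) There is a constant $K_d$, depending only on $d$, such that
$$\Delta(\xi)\le\beta(\xi)^2\le\Delta(\xi)+K_d\frac{\Delta(\xi)^2}{(1-\Delta(\xi))^8}.$$
The right hand side is read as $\infty$ if $\Delta(\xi)=1$.

(b) The following are equivalent:
\begin{itemize}
\item[(i)] $|A_Rf|$ converges uniformly as $R\to\infty$.
\item[(ii)] $\beta(\xi)=0$.
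\end{itemize}

(c) Suppose that $\Oomega$ is also minimal. Then $\liminf_R|A_Rf(\omega)|^2=(1-\Delta(\xi))\|Pf\|_2^2$ for a residual set of $\omega$. Moreover, (i) and (ii) are equivalent to each of the following:
\begin{itemize}
\item[(iii)] $|A_Rf(\omega)|\to\|Pf\|_2$ for a non-meager set of $\omega$.
\item[(iv)] $\xi$ has an eigenfunction $ue^{ih}$ with $u\in C(\Om,\TT)$ and $h\in\VMO(\Om)$.
\end{itemize}
\end{theorem}

\textbf{Remark.} (a) If $Pf=0$, then $A_Rf\to0$ uniformly by Lemma \ref{variance}(b). So all continuous $f$ are accounted for. By Lemma \ref{variance}(c), condition (i) does not change if cubes are replaced by balls.

(b) We have $[u]_\xi=0$ exactly when $u$ is a continuous eigenfunction. Section \ref{Repetitive} contains a minimal system with $\beta(\xi)=0$ for all eigenvalues, in which the infimum is attained only for $\xi=0$.

(c) The order $\Delta^2$ of the error term is optimal. Let $0<\theta<\pi/2$, and let $\Om$ be the closure of the translates of $\omega_0(t)=e^{it+i\theta\tanh t}$ under locally uniform convergence. It consists of the orbit of $\omega_0$ and a periodic orbit, which carries $m$. Take $\xi=1$ and $u(\omega)=\omega(0)$. Then $\rho^u_t(\omega_0)=\theta\tanh t$, whence $\Delta=\sin^2\theta$ and $[u]_1\le\theta$. If $[v]_1<\infty$, then $v\bar u$ has degree zero on the periodic orbit. So the means of $\rho^v_t(\omega_0)$ over the two half lines differ by an element of $2\theta+2\pi\ZZ$, and $[v]_1\ge\theta$. Hence $\beta^2=\theta^2=\Delta+\Delta^2/3+O(\Delta^3)$. We make no such claim for the exponent $8$.

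\medskip

By \eqref{cocycle} the map $t\mapsto\int\rho_t^u\,dm$ is linear. Write it as $t\mapsto(w(u)-\xi)t$. The \emph{winding vector} $w(u)$ does not depend on $\xi$, and it depends only on the class of $u$ in $\check H^1(\Om,\ZZ)=C(\Om,\TT)/\exp(iC(\Om,\RR))$. The map $w$ is the asymptotic cycle of Schwartzman \cite{Schw}, or the Ruelle/Sullivan map in degree one \cite{KP}. Denote its range by $\mathcal W(\Om)$. Continuous eigenvalues clearly lie in $\mathcal W(\Om)$. The theorem extends this as follows.

\begin{coro}\label{winding}
Every eigenvalue with $\Delta(\xi)<1$ lies in $\mathcal W(\Om)$. The eigenvalues with $\Delta(\xi)=0$ form a group.
\end{coro}

The proofs come at the end of the section, after three lemmas.

\begin{lemma}\label{cosine}
For a real $\psi\in L^2(Q)$,
$$\osc_Q(\psi)^2-\tfrac23\,(|\psi-\psi_Q|^4)_Q\;\le\;1-|(e^{i\psi})_Q|^2\;\le\;\osc_Q(\psi)^2.$$
\end{lemma}

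\begin{proof}
The middle term is the mean of $1-\cos(\psi(s)-\psi(t))$ over $Q\times Q$. The mean of $(\psi(s)-\psi(t))^2$ is $2\osc_Q(\psi)^2$, and that of $(\psi(s)-\psi(t))^4$ is at most $16(|\psi-\psi_Q|^4)_Q$. Now use $x^2/2-x^4/24\le1-\cos x\le x^2/2$.
\end{proof}

For ergodic sums the next observation is due to Kozma/Lev \cite{KL}.

\begin{lemma}\label{coboundary}
If $[u]_\xi<\infty$, then there is a real $h\in L^2(\Om,m)$ with $\rho^u_t=h-T_th$ for all $t$. In particular, $w(u)=\xi$ and $ue^{ih}$ is an eigenfunction to $\xi$.
\end{lemma}

\begin{proof}
Put $N(t)=\|\rho^u_t\|_2$. By \eqref{cocycle}, $N$ is subadditive and $N(r-s)=\|\rho^u_r-\rho^u_s\|_2$. So the mean of $N(r-s)^2$ over $Q\times Q$ is at most $2[u]_\xi^2$ for every cube $Q$. Given $t$, choose $R$ with $t+C_R\subset C_{2R}$. Averaging $N(t)\le N(t+r-s)+N(s-r)$ over $r,s\in C_R$ gives $N(t)\le\sqrt2\,(2^d+1)[u]_\xi$.

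The maps $g\mapsto T_tg+\rho^u_t$ form an action by isometries on real $L^2(\Om,m)$, and we have shown that the orbit of $0$ is bounded. Its circumcenter $h$ is a fixed point. The other assertions follow from $\rho^u_t=h-T_th$.
\end{proof}

The main step is the following lifting lemma.

\begin{lemma}\label{lifting}
Let $0<D<1$ and $L>0$. Let $F:\RR^d\to\CC$ be measurable with $|F|\le1$, and suppose $|F_Q|^2\ge1-D$ whenever $\ell(Q)\ge L$. Let $\psi$ be a continuous argument of $t\mapsto F_{t+C_L}$. Then, for every cube $Q$,
$$(|\psi-\psi_Q|^4)_Q\le K\frac{D^2}{(1-D)^8}.$$
\end{lemma}

\begin{proof}
Put $\eta=\sqrt{1-D}$. By the John/Nirenberg inequality \cite{JN}, if every cube $Q$ admits a constant $a_Q$ with $(|\psi-a_Q|)_Q\le b$, then $(|\psi-\psi_Q|^4)_Q\le Kb^4$ for every cube. We find such constants for $b=K\sqrt D\,\eta^{-4}$.

The cubes with $\ell(Q)\ge L$ are parametrized by the convex set $\RR^d\times[L,\infty)$, on which $Q\mapsto F_Q$ is continuous and has no zero. So it has a continuous argument $\Theta$ with $\Theta(t+C_L)=\psi(t)$. For these cubes
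\begin{equation}\label{varF}
(|F-F_Q|^2)_Q=(|F|^2)_Q-|F_Q|^2\le D.
\end{equation}

\emph{Step 1: Cubes of comparable size.} Call $Q'\subset Q$ a \emph{large subcube} of $Q$ if $\ell(Q')\ge\max\{L,\ell(Q)/3\}$. By \eqref{varF} we then have $|F_{Q'}-F_Q|\le3^{d/2}\sqrt D$. Call $Q$ \emph{good} if $|F_{Q'}-F_Q|\le\eta/2$ for all its large subcubes, and \emph{bad} otherwise.

Join $Q$ to a large subcube $Q'$ by interpolating center and side length linearly. All cubes on this path are large subcubes of $Q$. As $|F|\le1$, the means of $F$ trace a curve of length at most $K$. This curve stays at distance at least $\eta$ from $0$, so
\begin{equation}\label{crude}
|\Theta(Q')-\Theta(Q)|\le K/\eta.
\end{equation}
If $Q$ is good, the curve stays within $|F_Q|/2$ of $F_Q$. With $z=(F_{Q'}-F_Q)/F_Q$ we then have $|z|\le1/2$ and $\Theta(Q')-\Theta(Q)=\operatorname{Im}\log(1+z)$ for the principal branch. Hence
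\begin{equation}\label{fine}
|\Theta(Q')-\Theta(Q)-\operatorname{Im}z|\le|z|^2.
\end{equation}
If $Q$ is bad, then $\eta\le K\sqrt D$. So in either case
\begin{equation}\label{onestep}
|\Theta(Q')-\Theta(Q)|\le K\sqrt D\,\eta^{-2}.
\end{equation}

\emph{Step 2: Cubes with $\ell(Q)<2L$.} For $t\in Q$, the cube $t+C_L$ is a large subcube of $Q+C_L$. By \eqref{onestep} we can take $a_Q=\Theta(Q+C_L)$. If $\ell(Q)\ge L$, then $Q$ is a large subcube of $Q+C_L$ as well. Therefore
\begin{equation}\label{bottom}
|\psi(t)-\Theta(Q)|\le K\sqrt D\,\eta^{-2}\qquad\text{for }t\in Q,\ L\le\ell(Q)<2L.
\end{equation}

\emph{Step 3: Counting bad cubes.} Let now $\ell(Q)\ge2L$. Regard $Q$ as a probability space, with expectation $\EE$. Let $Q_k(t)$ be the dyadic subcube of $Q$ of generation $k$ that contains $t$, and choose $N$ with $L\le2^{-N}\ell(Q)<2L$. The functions $Z_k(t)=F_{Q_k(t)}$, $k\ge0$, form a martingale. By \eqref{varF},
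\begin{equation}\label{energy}
\sum_{k\ge0}\EE|Z_{k+1}-Z_k|^2\le D.
\end{equation}

Let $I$ be a dyadic cube of generation $k<N$, let $I'$ be a large subcube of $I$, and let $J\ge1$. The cubes of generation $k+J$ that meet the boundary of $I'$ have total volume at most $K2^{-J}|I|$. Thus $|F_{I'}-(Z_{k+J})_{I'}|\le K2^{-J}$. Fix $J\le K/\eta$ so that this bound is at most $\eta/4$. Then
$$|F_{I'}-F_I|\le\eta/4+3^{d/2}\big((|Z_{k+J}-Z_k|^2)_I\big)^{1/2}.$$
So a bad $I$ satisfies $(|Z_{k+J}-Z_k|^2)_I\ge3^{-d}\eta^2/16$. Let $\chi_k$ be the indicator of the event that $Q_k$ is bad. Orthogonality of martingale differences and \eqref{energy} give
\begin{equation}\label{packing}
\sum_{k<N}\EE\chi_k\le K\eta^{-2}\sum_{k\ge0}\EE|Z_{k+J}-Z_k|^2\le K\eta^{-2}JD\le KD\eta^{-3}.
\end{equation}

\emph{Step 4: Summation.} For $k<N$ put $z_k=(Z_{k+1}-Z_k)/Z_k$. These are again martingale differences, with $|z_k|\le2/\eta$ and $\sum_k\EE|z_k|^2\le D\eta^{-2}$. Apply \eqref{fine} or \eqref{crude} to each pair $Q_{k+1}\subset Q_k$. This yields
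$$|\Theta(Q_N)-\Theta(Q)|\le\Big|\sum_{k<N}z_k\Big|+\sum_{k<N}|z_k|^2+\frac K\eta\sum_{k<N}\chi_k.$$
By \eqref{packing}, the right hand side has expectation at most $\sqrt D\eta^{-1}+D\eta^{-2}+KD\eta^{-4}$. Together with \eqref{bottom} for the cubes $Q_N(t)$, this shows that we can take $a_Q=\Theta(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Delta=\Delta(\xi)$ and $\beta=\beta(\xi)$.

(a) For $u\in C(\Om,\TT)$, Lemma \ref{cosine} gives
\begin{equation}\label{lower}
|A_Ru(\omega)|^2\ge1-[u]_\xi^2\qquad\text{for all $R$ and $\omega$}.
\end{equation}
As $\|Pu\|_2\le1$, \eqref{defect} implies $1-\Delta\ge1-[u]_\xi^2$. So $\Delta\le\beta^2$.

For the other inequality let $\Delta<D<1$. By Lemma \ref{variance}(b) we can choose $r$ so large that $g=A_rf/\|A_rf\|_\infty$ and $c=\|Pg\|_2\le1$ satisfy
\begin{equation}\label{choice}
c\sqrt{1-\Delta}-(1-c)>\sqrt{1-D}.
\end{equation}
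By \eqref{defect} there is $L$ with $|A_Rg|^2\ge1-D$ on $\Om$ for all $R\ge L$. Put
$$u=A_Lg/|A_Lg|,\qquad\psi^\omega(t)=\rho^u_t(\omega).$$
The function $F(t)=U_tg(\omega)$ satisfies $|F|\le1$ and $F_{t+C_R}=U_tA_Rg(\omega)$. Up to a constant, $\psi^\omega$ is a continuous argument of $F_{t+C_L}$. So Lemma \ref{lifting} applies to $\psi^\omega$ for every $\omega$. In particular $[u]_\xi<\infty$.

We improve this bound on large cubes. We have $|u-A_Lg|=1-|A_Lg|$ and $\int|A_Lg|\,dm\ge|\langle\phi,A_Lg\rangle|=c$. By (F1) and (F3), $\limsup_R\|A_Ru-A_Rg\|_\infty\le1-c$. By \eqref{defect} and \eqref{choice} there is thus $R_0$ with $|A_Ru|^2\ge1-D$ on $\Om$ for $R\ge R_0$. This means that $|(e^{i\psi^\omega})_Q|^2\ge1-D$ whenever $\ell(Q)\ge R_0$. Lemmas \ref{cosine} and \ref{lifting} now give
\begin{equation}\label{large}
\osc_Q(\psi^\omega)^2\le D+K\frac{D^2}{(1-D)^8}\qquad\text{for }\ell(Q)\ge R_0,\ \omega\in\Om.
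\end{equation}

Small cubes are dealt with by smoothing. For $S\ge R_0$ let $k=S^{-d}\int_{C_S}\rho^u_s\,ds$ and $v=ue^{ik}$. By \eqref{cocycle},
$$\rho^v_t(\omega)=(\psi^\omega)_{t+C_S}-k(\omega).$$
Up to a constant this is an average of translates of $\psi^\omega$. By Minkowski's inequality it also satisfies \eqref{large}. If $|t-t'|_\infty\le R_0$, then $t+C_S$ and $t'+C_S$ lie in $t+C_{3S}$, and their symmetric difference has volume at most $KR_0S^{d-1}$. Subtracting the mean of $\psi^\omega$ over $t+C_{3S}$ and using Cauchy/Schwarz, we obtain
$$|\rho^v_t(\omega)-\rho^v_{t'}(\omega)|\le K(R_0/S)^{1/2}[u]_\xi.$$
This is at most $\sqrt D$ for large $S$. Then $[v]_\xi^2$ is bounded by the right hand side of \eqref{large}. Let $D$ decrease to $\Delta$.

\smallskip

(b) By Lemma \ref{variance}(b) and \eqref{defect}, condition (i) is equivalent to $\Delta=0$. Now apply (a).

\smallskip

(c) Put $a=\sqrt{1-\Delta}\,\|Pf\|_2$. For $b>a$ and an integer $N\ge 1$ consider the closed set
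$$\{\omega:|A_Rf(\omega)|\ge b\text{ for all }R\ge N\}.$$
If it had an interior point, finitely many of its translates would cover $\Om$. Then (F3) would give $\liminf_R\min_\omega|A_Rf(\omega)|\ge b$, contrary to \eqref{defect}. So these sets are nowhere dense. Hence $\liminf_R|A_Rf(\omega)|\le a$ on a residual set, and the reverse inequality holds everywhere. This proves the first statement and the equivalence of (i) and (iii).

(ii) $\Longrightarrow$ (iv): Choose $u_n$ with $[u_n]_\xi<1/2$ and $[u_n]_\xi\to0$. Let $h$ be given by Lemma \ref{coboundary} for $u_1$. The function $v=u_n\overline{u_1}$ has $[v]_0<1$. By \eqref{lower} for the frequency $0$, the functions $|M_Rv|$, $0<R<\infty$, have a common positive lower bound. The $M_Rv$ form a norm continuous path, which tends to $v$ as $R\to0$ and to a constant as $R\to\infty$. So $v$ is null-homotopic, and $u_n=u_1e^{ik_n}$ with $k_n\in C(\Om,\RR)$. By \eqref{cocycle},
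$$\rho_t^{u_n}=T_t(k_n-h)-(k_n-h).$$
Fubini's theorem gives $\|h-k_n\|_{\BMO}\le[u_n]_\xi\to0$. Thus $u_1e^{ih}$ is the required eigenfunction.

(iv) $\Longrightarrow$ (i): Let $k\in C(\Om,\RR)$ satisfy $\|h-k\|_{\BMO}\le\eps$, and put $v=ue^{ik}$. As $ue^{ih}$ is an eigenfunction, $|A_Rv|=|M_Re^{i(k-h)}|$ almost everywhere. By Lemma \ref{cosine}, $|A_Rv|^2\ge1-\eps^2$ almost everywhere. This then holds everywhere, since $m$ has full support. By \eqref{defect}, $\Delta\le\eps^2$, and $\eps>0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{winding}]
If $\Delta(\xi)<1$, then $\beta(\xi)<\infty$ and Lemma \ref{coboundary} gives $\xi\in\mathcal W(\Om)$. By the same lemma and the theorem, the eigenvalues with $\Delta(\xi)=0$ are exactly the zeros of $\beta$ on $\RR^d$. These form a group, because $[u\bar v]_{\xi-\xi'}\le[u]_\xi+[v]_{\xi'}$.
\end{proof}

\section{Arbitrary van Hove sequences}\label{vanHove}

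Here $G$ is arbitrary again. We show that the gap between convergence of the averages and convergence of their moduli closes when all van Hove sequences are admitted.

\begin{theorem}\label{general}
Let $\Oomega$ be uniquely ergodic over $G$, let $\xi\in\widehat G$ and $f\in C(\Om)$. The following are equivalent:
\begin{itemize}
\item[(i)] $Pf$ has a continuous representative $g$ with $U_tg=g$ everywhere for all $t$.
\item[(ii)] $A_{B_n}f$ converges uniformly for every van Hove sequence.
\item[(iii)] $|A_{B_n}f|$ converges uniformly for every van Hove sequence.
\end{itemize}
If the system is minimal and these conditions fail, then $Pf\neq0$ and yet every $\omega\in\Om$ admits a van Hove sequence with $A_{B_n}f(\omega)\to0$.
\end{theorem}

\textbf{Remark.} (a) The equivalence of (i) and (ii) is \cite[Theorem 1]{L}. For convergence of the averages themselves along all van Hove sequences see also \cite{LSS}.

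(b) The theorem remains true if, as in \cite{L}, van Hove sequences must satisfy $\overline{B_n}\subset B_{n+1}$ and exhaust $G$. Indeed, let $G$ be non-compact, let $(V_j)$ be a van Hove sequence of this kind and let $(B_n)$ be any van Hove sequence. Then $|B_n|\to\infty$. Define recursively $B_k'=V_{j_k}\cup B_{n_k}$, with increasing indices such that $V_{j_k}\supset\overline{B'_{k-1}}$ and $|B_{n_k}|\ge k|V_{j_k}|$. This sequence is of the required kind, and $\|A_{B_k'}f-A_{B_{n_k}}f\|_\infty\to0$.

\begin{proof}[Proof of Theorem \ref{general}]
(i) $\Longrightarrow$ (ii) is Lemma \ref{variance}(b) for $f-g$, and (ii) $\Longrightarrow$ (iii) is clear.

(iii) $\Longrightarrow$ (i): Fix a van Hove sequence $(B_n)$. For any $t_n\in G$ the sets $B_n\cup(t_n+B_n)$ form a van Hove sequence. Applying Lemma \ref{variance}(c) to its two parts gives $\|A_{t_n+B_n}f-A_{B_n}f\|_\infty\to0$. As the $t_n$ are arbitrary,
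$$\eps_n:=\sup_{t\in G}\|U_tA_{B_n}f-A_{B_n}f\|_\infty\to0.$$
Averaging over $t\in B_k$ gives $\|A_{B_k}A_{B_n}f-A_{B_n}f\|_\infty\le\eps_n$. Since the averages commute, $\|A_{B_n}f-A_{B_k}f\|_\infty\le\eps_n+\eps_k$. So $A_{B_n}f$ has a uniform limit $g$. It satisfies $U_tg=g$ and represents $Pf$ by (F2).

Now let the system be minimal and let (i) fail. Then $Pf\ne0$. Also $G$ is not compact, as otherwise $g=A_Gf$ would satisfy (i). Fix $\omega$. Let $G$ act on $\Om\times\TT$ by $t\cdot(\omega',z)=(\alpha_{-t}\omega',\overline{(\xi,t)}z)$, and let $Y$ be a minimal subset. It projects onto $\Om$, so after a rotation in the second coordinate it contains $(\omega,1)$. If $Y$ were a graph, the conjugate of the corresponding function would be a continuous eigenfunction, and (i) would hold. So some rotation by $\zeta\in\TT\setminus\{1\}$ maps a point of $Y$ into $Y$. By minimality it maps $Y$ onto $Y$.

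Thus $(\omega,\zeta^j)\in Y$ for all $j$. The orbit of $(\omega,1)$ visits each neighborhood of this point for a relatively dense set of $t$. Moreover, the continuous function $(\omega',z)\mapsto zA_{B_n}f(\omega')$ takes the value $A_{t+B_n}f(\omega)$ at $t\cdot(\omega,1)$. For each $n$ we can therefore find $t_1,\dots,t_n$ such that the sets $t_j+B_n$ are disjoint and
$$|A_{t_j+B_n}f(\omega)-\zeta^jA_{B_n}f(\omega)|<1/n.$$
The unions $B_n'=\bigcup_j(t_j+B_n)$ form a van Hove sequence. As $\frac1n\sum_{j=1}^n\zeta^j\to0$, we have $A_{B_n'}f(\omega)\to0$.
\end{proof}

\section{Uniformity in the frequency}\label{Frequency}

Uniformity in $\xi$ is known on compact sets on which $P_\xi f$ vanishes \cite{A,LS1} or depends continuously on $\xi$ \cite[Theorem 2]{L}. Both conditions exclude neighborhoods of a frequency with $P_\xi f\ne0$. The next result covers these as well. Let $G=\RR^d$ and $\kappa(x)=\int_{C_1}e^{-ixt}\,dt$.

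\begin{theorem}\label{profile}
Let $\Oomega$ be uniquely ergodic over $\RR^d$, let $f\in C(\Om)$ and let $\varXi\subset\RR^d$ be compact and non-empty. Then
$$\lim_{R\to\infty}\;\sup_{\xi\in\varXi}\;\sup_{\omega\in\Om}\Big|\,|A_R^\xi f(\omega)|-\sup_{\eta\in\varXi}\|P_\eta f\|_2\,|\kappa(R(\xi-\eta))|\,\Big|=0$$
if and only if $\beta(\eta)=0$ for all $\eta\in\varXi$ with $P_\eta f\neq0$.
\end{theorem}

\begin{proof}
Let $R_n\to\infty$ and $\xi_n\to\eta$ in $\varXi$, and put $\kappa_n=\kappa(R_n(\xi_n-\eta))$. We have $\sum_{\eta'}\|P_{\eta'}f\|_2^2<\infty$, and $\kappa$ is bounded and vanishes at infinity. So the inner supremum at $(R_n,\xi_n)$ equals $\|P_\eta f\|_2|\kappa_n|+o(1)$. Taking $\xi_n=\eta$, we see from Theorem \ref{main} that the condition is necessary.

For sufficiency it is enough, by compactness, to treat such sequences. Fix $L$ and let $g=A^\eta_Lf$. By (F3) and $\|A_L^{\xi_n}f-g\|_\infty\to0$ we have $\|A^{\xi_n}_{R_n}(f-g)\|_\infty\to0$. Furthermore,
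$$A^{\xi_n}_{R_n}g-\kappa_nA^\eta_{R_n}f=\frac1{R_n^d}\int_{C_{R_n}}e^{-i(\xi_n-\eta)t}\big(U_t^\eta g-A_{R_n}^\eta f\big)\,dt.$$
By Theorem \ref{main} and Lemma \ref{variance}(b), $|A^\eta_{R_n}f|\to\|P_\eta f\|_2$ uniformly. So Lemma \ref{variance}(a) gives
$$\limsup_n\|A^{\xi_n}_{R_n}f-\kappa_nA^\eta_{R_n}f\|_\infty^2\le\|A_L^\eta f\|_2^2-\|P_\eta f\|_2^2.$$
The right hand side tends to zero as $L\to\infty$.
\end{proof}

\section{The Bombieri/Taylor conjecture for uniquely ergodic systems}\label{Conjecture}

We use the framework of \cite{BL}. A TMDS is a vaguely closed, translation invariant set $\Om$ of measures on $G$ with a common translation bound, with $G$ acting by translation. A uniformly discrete set is identified with its Dirac comb, and its hull is then a TMDS. For $\varphi\in C_c(G)$ put $f_\varphi(\omega)=\int\varphi(-s)\,d\omega(s)$. The diffraction measure $\gammahat$ is characterized by the property that $|\widehat\varphi|^2\gammahat$ is the spectral measure of $f_\varphi$ for all $\varphi$. A \emph{Bragg peak} is a $\xi$ with $\gammahat(\{\xi\})>0$. Put
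$$c^\xi_B(\omega)=\frac1{|B|}\int_B\overline{(\xi,s)}\,d\omega(s).$$
If $\widehat\varphi(\xi)=1$ and $(B_n)$ is a van Hove sequence, then \cite[Theorem 3 and Lemma 8]{L} give
\begin{equation}\label{transfer}
\|Pf_\varphi\|_2^2=\gammahat(\{\xi\}),\qquad\|A_{B_n}f_\varphi-c^\xi_{B_n}\|_\infty\to0.
\end{equation}
The second relation is a boundary estimate and does not use monotonicity of $(B_n)$. If $\xi$ is not a Bragg peak, it follows that $c_{B_n}^\xi\to0$ uniformly. At Bragg peaks we obtain the following answer.

\begin{theorem}\label{BT}
Let $\Oomega$ be a uniquely ergodic TMDS and let $\xi$ be a Bragg peak.

(a) $|c^\xi_{B_n}|^2\to\gammahat(\{\xi\})$ uniformly for all van Hove sequences if and only if $\xi$ is a continuous eigenvalue.

(b) If $G=\RR^d$, then
$$\liminf_{R\to\infty}\inf_{\omega\in\Om}|c^\xi_{C_R}(\omega)|^2=(1-\Delta(\xi))\,\gammahat(\{\xi\}),$$
and $|c^\xi_{C_R}|^2\to\gammahat(\{\xi\})$ uniformly if and only if $\beta(\xi)=0$.

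(c) Let $G=\RR^d$ and let the system be minimal. Then $|c^\xi_{C_R}(\omega)|^2\to\gammahat(\{\xi\})$ for every $\omega$ if and only if $\xi$ has an eigenfunction $ue^{ih}$ with $u\in C(\Om,\TT)$ and $h\in\VMO(\Om)$. Otherwise this convergence fails on a residual set. If $\Delta(\xi)=1$, in particular if $\xi\notin\mathcal W(\Om)$, then $\liminf_R|c^\xi_{C_R}(\omega)|=0$ on a residual set.
\end{theorem}

\begin{proof}
Choose $\varphi$ with $\widehat\varphi(\xi)=1$. Apply Theorems \ref{main} and \ref{general}, Lemma \ref{variance}(b) and Corollary \ref{winding} to $f_\varphi$, and use \eqref{transfer}.
\end{proof}

\section{Linear repetitivity and beyond}\label{Repetitive}

The \emph{repetitivity function} $\mathcal R(r)$ of a Delone set is the least radius such that every ball of that radius contains the center of a copy of every patch of radius $r$. The set is \emph{linearly repetitive} if $\mathcal R(r)=O(r)$. Its hull is then minimal and uniquely ergodic \cite{LP}. It is shown in \cite[Section 9]{L} that on such a hull $|A^\xi_Rf|$ converges uniformly for all $\xi$ and all continuous $f$. Theorem \ref{main} and Corollary \ref{winding} turn this into a structural statement.

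\begin{coro}\label{LR}
Let $\Om$ be the hull of a linearly repetitive Delone set in $\RR^d$. Then every eigenvalue has an eigenfunction $ue^{ih}$ with $u\in C(\Om,\TT)$ and $h\in\VMO(\Om)$. Every eigenvalue, and so every Bragg peak, is the winding vector of a class in $\check H^1(\Om,\ZZ)$.
\end{coro}

For continuous eigenvalues the link with cohomology is studied in \cite{BKS,Kel}. For linearly recurrent actions of $\ZZ$, arithmetic criteria for measurable eigenvalues are given in \cite{CDHM,BDM}.

Our last theorem shows that the factor $e^{ih}$ is needed even at Bragg peaks, and that the linear bound cannot be relaxed.

\begin{theorem}\label{examples}
(a) There is a linearly repetitive Delone set in $\RR$ with pure point diffraction whose hull has no continuous eigenvalue other than $0$.

(b) Let $\varPhi:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There is a Delone set in $\RR$ with $\mathcal R(r)=O(r\varPhi(r))$, with minimal and uniquely ergodic hull and with pure point diffraction, such that $\Delta(\xi)=1$ for every Bragg peak $\xi\neq0$.

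Both sets have finite local complexity and have non-zero Bragg peaks.
\end{theorem}

\textbf{Remark.} Part (a) gives a negative answer to the closing question of \cite{L}. The set is not a Meyer set, since repetitive Meyer sets have non-zero continuous eigenvalues \cite[Theorem 1.1]{KS}. Pure point spectrum without non-trivial continuous eigenvalues was known for the scrambled Fibonacci tiling \cite{FS,KS}, which uses fusion rules of unbounded size. A linearly recurrent Cantor system with non-trivial eigenvalues, none of them continuous, is constructed in \cite{BDM}. From there we borrow the idea of alternately expanding and contracting a common eigenvector of two substitutions. We apply it to a change of tile lengths, in the spirit of \cite{CS}, over a Toeplitz system.

\medskip

One construction serves both parts. Let $\tau=(1+\sqrt5)/2$. Its data are integers $N_k\ge1$ and positive numbers $\eps_k$, $k\ge0$, with
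\begin{equation}\label{data}
\eps_0=1,\qquad\eps_{k+1}/\eps_k\in\{\tau,\tau^{-1}\},\qquad\sum_k\eps_k^2<\infty.
\end{equation}
The alphabet is $\{0,\pm1,\pm\tau\}$, and we write $\bar a$ for the letter $-a$. Since $\tau^2=\tau+1$ and $\tau^{-1}=\tau-1$, we can choose for each letter $a$ a word $p_k(a)$ of two letters with sum $(\eps_{k+1}/\eps_k)a$. Define the substitutions
$$\sigma_k(a)=\tau\,\bar\tau\;1^{N_k}\,\bar1^{N_k}\;0^{N_k^3}\;p_k(a),$$
where exponents denote repetition. They have constant length $q_k=N_k^3+2N_k+4\ge7$. Only the last two letters of $\sigma_k(a)$ depend on $a$.

The words $W_k(a)=\sigma_0\circ\dots\circ\sigma_{k-1}(a)$ are called \emph{$k$-blocks}. They have $L_k=q_0\cdots q_{k-1}$ letters, and by induction the letters of $W_k(a)$ sum to $\eps_ka$. A word is \emph{legal} if it occurs in some block. Let $\Om$ consist of all sets $\{x_j:j\in\ZZ\}\subset\RR$ with
$$x_{j+1}-x_j=2+b_j,$$
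where all finite subwords of the sequence $(b_j)$ are legal. The block $W_k(a)$ then occupies an interval of length $2L_k+\eps_ka$.

\begin{lemma}\label{repet}
The system $\Om$ is minimal and uniquely ergodic. Its elements are Delone sets of finite local complexity with $\mathcal R(r)=O(r\max_{j\le r}q_j^3)$.
\end{lemma}

\begin{proof}
There are five gap lengths, all in $[1/3,4]$. Every $(k+1)$-block begins with $W_k(\tau)$. So a legal word with $n\le L_k$ letters occurs in $W_{k+1}(b)W_k(\tau)$ for some $b$. Every letter occurs in the fixed prefix of $\sigma_{k+1}$. Hence the word occurs in every $(k+2)$-block, and thus in every legal word with $2L_{k+2}$ letters. This gives minimality. If $L_{k-1}<n\le L_k$, then $2L_{k+2}\le2q_{k-1}q_kq_{k+1}n$ and $k\le1+\log_7n$. The bound on $\mathcal R$ follows.

By induction two $k$-blocks differ in at most $2^k$ positions, while $L_k\ge7^k$. So the frequencies of a fixed word in the various $k$-blocks differ by $o(1)$ as $k\to\infty$. Up to its two ends, every long legal word is a concatenation of $k$-blocks. Hence word frequencies exist uniformly. So the subshift and its suspension $\Om$ are uniquely ergodic.
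\end{proof}

\begin{lemma}\label{pp}
The system $\Om$ has pure point spectrum. Every eigenvalue $\xi$ satisfies $e^{2i\xi L_k}=1$ for all large $k$.
\end{lemma}

\begin{proof}
Let $Z=\prod_{k\ge0}\{0,\dots,q_k-1\}$ be the odometer group. Under Haar measure its digits $z_k$ are independent and uniformly distributed. Call $z_k$ a \emph{hole} if $z_k\ge q_k-2$. Almost every $z$ has infinitely many digits that are not holes. For such $z$ there are unique letters $a_k(z)$, $k\ge0$, such that $a_k(z)$ stands at position $z_k$ of $\sigma_k(a_{k+1}(z))$, positions being counted from $0$. Let $d_k(z)$ be the sum of the first $z_k$ letters of $\sigma_k(a_{k+1}(z))$. Both $a_k$ and $d_k$ depend only on $z_k,z_{k+1},\dots$.

The letter $a_0(z)$ stands at position $\sum_{k<n}z_kL_k$ of $W_n(a_n(z))$, and the letters before it have sum
$$H_n(z)=\sum_{k<n}\eps_kd_k(z).$$
For almost every $z$, adding an integer changes only finitely many digits. So all subwords of $(a_0(z+j))_{j\in\ZZ}$ are legal, and $H_n(z+1)-H_n(z)=a_0(z)$ for all large $n$.

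We claim that $H_n-\EE H_n$ converges in $L^2(Z)$. Inspection of $\sigma_k$ shows $\EE d_k^2\le(2\tau^2+2N_k^3)/q_k\le2$. For $j>k$ let $E$ be the event that $z_k,\dots,z_{j-1}$ are all holes. It has probability at most $(2/7)^{j-k}$, and $|d_k|\le\tau$ on $E$. Both $1_E$ and $d_k(1-1_E)$ are functions of $z_k,\dots,z_{j-1}$, and so are independent of $d_j$. Hence
$$|\operatorname{Cov}(d_k,d_j)|\le\tau\,\EE\big(1_E\,|d_j-\EE d_j|\big)\le\tau\sqrt2\,(2/7)^{j-k}.$$
So the variance of $H_{n'}-H_n$, $n'>n$, is at most a constant times $\sum_{k\ge n}\eps_k^2$. This proves the claim. The limit $H$ satisfies $H(z+1)-H(z)=a_0(z)$ almost everywhere.

It follows that
$$(z,s)\longmapsto\{s+2j+H(z+j):j\in\ZZ\}$$
defines, almost everywhere, a measurable map from the compact group $\varSigma=(Z\times\RR)/\ZZ(1,2)$ to $\Om$. It intertwines translation in $s$ with $\alpha$. By unique ergodicity it sends Haar measure to $m$. So $L^2(\Om,m)$ embeds equivariantly into $L^2(\varSigma)$. The latter is spanned by the characters $\chi(z)e^{-i\xi s}$ with $\chi\in\widehat Z$ and $\chi(1)=e^{2i\xi}$. Finally, $\chi(1)^{L_k}=1$ for large $k$.
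\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
By Lemma \ref{repet}, $\Om$ is the hull of each of its elements. By Lemma \ref{pp}, $\gammahat$ is a pure point measure. It is not concentrated at $0$. Otherwise the autocorrelation $\gamma$ would be a multiple of Lebesgue measure, whereas $\gamma(\{0\})$ is the density of points. It remains to choose the data.

\smallskip

(a) Take $N_k=1$ for all $k$. Then Lemma \ref{repet} gives linear repetitivity. Put $\eps_{k+1}=\eps_k/\tau$ if $(k+1)\eps_k\ge1$, and $\eps_{k+1}=\tau\eps_k$ otherwise. Since $(k+2)/(k+1)<\tau$ for $k\ge1$, induction gives $\tau^{-1}\le(k+1)\eps_k\le2\tau$. So \eqref{data} holds and $\sum_k\eps_k=\infty$.

Suppose that $\xi\neq0$ is a continuous eigenvalue. By uniform continuity of the eigenfunction there is $r$ such that $|e^{i\xi(x-y)}-1|<1$ whenever $\varGamma\in\Om$ and the sets $\varGamma-x$ and $\varGamma-y$ agree on $[-r,r]$. Fix $k$ so large that $W_k(\tau)$ occupies a length greater than $2r$, and that $e^{2i\xi L_j}=1$ for $j\ge k$.

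Every $(j+1)$-block begins with $W_j(\tau)W_j(\bar\tau)$. So for $n>k$ every $(n+1)$-block begins with
$$W_n(\tau)\,W_{n-1}(\tau)\cdots W_{k+1}(\tau)\,W_k(\tau),$$
and it also begins with $W_k(\tau)$. These two occurrences of $W_k(\tau)$ have distance $\sum_{j=k+1}^n(2L_j+\tau\eps_j)$. Therefore
$$\Big|\exp\Big(i\xi\tau\sum_{j=k+1}^n\eps_j\Big)-1\Big|<1\qquad\text{for all }n>k.$$
But $\eps_j\to0$ and $\sum_j\eps_j=\infty$, so these exponentials are dense in $\TT$. This is a contradiction.

\smallskip

(b) Let $N_k\to\infty$ so slowly that $q_k^3\le343\,\varPhi(k)$. Then Lemma \ref{repet} gives $\mathcal R(r)=O(r\varPhi(r))$. Choose even integers $0=k_0<k_1<\cdots$ with $N_{k_j}\ge j\tau^{2j}$, and put
$$e_k=\min_{j\ge0}\big(2j+|k-k_j|\big),\qquad\eps_k=\tau^{-e_k}.$$
Then $e_0=0$, $|e_{k+1}-e_k|\le1$ and $e_k\equiv k$ modulo $2$. Moreover $\sum_k\eps_k^2\le\sum_{j\ge0}\tau^{-4j}\sum_{l\in\ZZ}\tau^{-2|l|}<\infty$. So \eqref{data} holds, and $N_{k_j}\eps_{k_j}\ge j$.

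Let $\xi\neq0$ be a Bragg peak. The legal word $W_k(1)^{N_k}$ occupies a length $R_k=N_k(2L_k+\eps_k)$. Choose $\varGamma_k\in\Om$ in which it occupies $[-R_k/2,R_k/2)$. For large $k$, Lemma \ref{pp} shows that the exponential sums over consecutive copies of $W_k(1)$ differ by the factor $e^{-i\xi\eps_k}$. Each has modulus at most $L_k$. Summing the geometric series and allowing for the left endpoint, we find
$$|c^\xi_{C_{R_k}}(\varGamma_k)|\le\frac1{2N_k|\sin(\xi\eps_k/2)|}+\frac1{R_k}.$$
This tends to zero along $k=k_j$. By Theorem \ref{BT}(b), $\Delta(\xi)=1$.
\end{proof}

\end{document}
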